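# Stability and homogenization of entropy solutions to the Saint-Venant system over large topography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Saint-Venant system over a bounded Lipschitz bottom of arbitrary amplitude and total variation. We prove that every steady flow whose Froude number has supremum less than $1/2$ is stable in the energy norm, uniformly in time, among all bounded entropy solutions, shocks and dry regions included. In the same regime we prove that, over a rapidly oscillating periodic or random bottom, entropy solutions with well-prepared data converge with a rate to smooth solutions of an effective hyperbolic system.

## 1. Introduction

We study the Saint-Venant system
$$
\begin{cases} h_t+(hu)_x=0,\\ (hu)_t+\left(hu^2+\tfrac12h^2\right)_x=-h\,\beta'(x),\end{cases}\qquad x\in\mathbb R,\ t\in(0,T), \tag{1.1}
$$
where $h\ge0$ is the depth, $u$ the velocity and $\beta$ the height of the bottom. Its continuous steady flows $\hat U=(\hat h,\hat u)$ have constant discharge $q=\hat h\hat u$ and constant Bernoulli head $B=\frac12\hat u^2+\hat h+\beta$. They are called subcritical when the Froude number $|\hat u|/\sqrt{\hat h}$ is less than $1$.

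We address two questions. Are such flows nonlinearly stable for all time? And what is the limit of (1.1) when $\beta(x)=b(x/\epsilon)$ and $\epsilon\to0$? Since shocks form, both questions should be posed for weak solutions. For large topography, global solutions come from compensated compactness [17, 20]. They are merely bounded and may contain dry regions.

The distance from $U=(h,u)$ to $\hat U$ is measured by the relative energy
$$
e(U|\hat U)=\tfrac12h(u-\hat u)^2+\tfrac12(h-\hat h)^2 . \tag{1.2}
$$
For the lake at rest, $q=0$, its integral does not increase, and stability among entropy solutions is known; see Seguin [22]. For $q\ne0$ the relative entropy method of Dafermos [6] and DiPerna [8] loses a factor $\exp(Ct\|\beta'\|_\infty)$, so it answers neither question.

For smooth solutions the velocity is also a conserved density. One can then use the energy-Casimir density
$$
\tfrac12hu^2+\tfrac12h^2+(\beta-B)h-qu, \tag{1.3}
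$$
as in Holm, Marsden, Ratiu and Weinstein [15]; see also Egger and Giesselmann [10]. The resulting stability is conditional on the solution remaining regular and within prescribed pointwise bounds. Indeed $u$ is not conserved across shocks, it is meaningless in a dry region, and (1.3) is not bounded below.

Unconditional results are available in the $BV$ theory of Liu [19] and of Amadori, Gosse and Guerra [1]. They need a source that is small in $L^1(\mathbb R)$, which excludes every nonconstant periodic bottom. On a bounded interval with suitable boundary conditions, small $H^2$ perturbations stay smooth and decay [14, 21].

Homogenization of entropy solutions with an oscillating source or flux has been studied for scalar equations by E and Serre [9], Ambrosio and Frid [2] and Dalibard [7]. For (1.1) over a periodic bottom of large amplitude, Ketcheson, Lóczi and Russo [16] derived effective equations formally, for weakly nonlinear waves. For water waves over an oscillating bottom of small amplitude, consistency results are proved in [5, 11]. We know of no earlier stability theorem for moving water over large topography in the class of entropy solutions, and of no homogenization theorem for (1.1) in that class.

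Our first result (Corollary 6.2) is the following. If $\sup|\hat u|/\sqrt{\hat h}<1/2$, then every entropy solution with small initial relative energy satisfies
$$
\int_{\mathbb R} e(U|\hat U)(t,x)\,dx\le C\int_{\mathbb R} e(U_0|\hat U)\,dx\qquad\text{for a.e. }t>0 .
$$
The constant $C$ depends neither on the slope of the bottom nor on the $L^\infty$ norm of $U$. This is a special case of Theorem 6.1, in which $(B,q)$ may depend on $(t,x)$.

Our second result (Theorem 7.1) is the convergence of entropy solutions over the bottom $b(x/\epsilon)$ to the effective system
$$
\bar h(B,q)_t+q_x=0,\qquad \bar u(B,q)_t+B_x=0, \tag{1.4}
$$
where $\bar h,\bar u$ are the mean depth and mean velocity of the steady flow with parameters $(B,q)$. It holds for well-prepared data, as long as the solution of (1.4) is smooth and satisfies the same bound on the Froude number. For exactly prepared data, the error in the energy norm is $O(\epsilon)$ for periodic bottoms and $O(\sqrt\epsilon)$ for mixing random bottoms.

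The results do not cover the whole subcritical range. For a given head, they cover discharges up to $4/(3\sqrt3)\approx77\%$ of the critical one. Froude numbers in $[1/2,1)$ remain open, and Section 7.3 shows that $1/2$ is the exact limit of our convexity argument.

The proof has two steps. First, in the family of entropies of Lions, Perthame and Tadmor [18] we find a globally convex one that coincides with (1.3), up to a constant, on a large set of states. Outside this set it produces an error proportional to $\beta'$. Second, we show that the space-time region where the solution leaves this set is controlled by the energy dissipation, so that the error can be absorbed.

The entropies we use are built from the square root that generates Benney's conservation laws [3], and the constant $1/2$ comes from Carathéodory's coefficient inequality. The second step combines Bony's interaction functional [4] (see [13] for its use in conservation laws) with a De Giorgi iteration. Such iterations were applied to scalar laws by Silvestre [23] and to isentropic gases with $\gamma=3$ by Golding [12].

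Section 2 fixes the assumptions and the notion of solution. Section 3 treats the cell problem and the effective system. In Section 4 we construct the entropies, and in Section 5 we prove the De Giorgi estimate. Stability is proved in Section 6 and homogenization in Section 7.

## 2. Standing assumptions

**Assumptions on the bottom.** The function $\beta$ is Lipschitz and
$$
0\le\beta\le b^*,\qquad|\beta'|\le1/\epsilon .
$$
Until Section 7, the number $\epsilon>0$ need not be small.

**Assumptions for homogenization.** In this case $\beta(x)=b(x/\epsilon)$, where $b$ is a possibly random function with $0\le b\le b^*$ and $|b'|\le1$. We assume that there is a probability measure on $[0,b^*]$, with mean denoted by $\langle\cdot\rangle$, such that
$$
\mathbb E\left|\int_I\big(g(b(y))-\langle g\rangle\big)\,dy\right|^2\le C_0\|g\|_{C^1}^2|I| \tag{2.1}
$$
for all $g\in C^1([0,b^*])$ and all bounded intervals $I$. This holds if $b$ is periodic. It also holds if $b$ is stationary with integrable strong mixing coefficient, for instance with finite range of dependence.

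**Entropy solutions.** For a state $U=(h,u)$ with $h\ge0$, set
$$
z=u-2\sqrt h,\qquad w=u+2\sqrt h,\qquad \chi(\xi)=\frac1{2\pi}\sqrt{\big(4h-(\xi-u)^2\big)_+}\,.
$$
We say that $U$ *covers* a set $I\subset\mathbb R$ if $I\subset[z,w]$. For smooth $\psi$, the weak entropy pairs of [18] are
$$
\eta_\psi(U)=\int\psi\,\chi\,d\xi,\qquad Q_\psi(U)=\int\psi\,\frac{\xi+u}2\,\chi\,d\xi .
$$
In particular $\eta_1=h$, $\eta_\xi=Q_1=hu$ and $\eta_{\xi^2/2}=\frac12hu^2+\frac12h^2$. With $F(U)=(hu,\frac12u^2+h)$, we have for $h>0$
$$
\partial_u\eta_\psi=\eta_{\psi'},\qquad\nabla_UQ_\psi=\nabla_U\eta_\psi\,DF. \tag{2.2}
$$
Along a straight line in the $(h,hu)$-plane, the second derivative of $\eta_\psi$ is
$$
\frac2\pi\int_{-1}^1\psi''(u+2s\sqrt h)\,\big(\dot h^2+2s\sqrt h\,\dot h\dot u+h\dot u^2\big)\sqrt{1-s^2}\,ds . \tag{2.3}
$$
Hence $\eta_\psi$ is convex in $(h,hu)$ when $\psi$ is convex.

A *test function* is a function $\Psi(t,x,\xi)$ that is smooth in $\xi$, is locally Lipschitz together with its $\xi$-derivatives, and vanishes for $(t,x)$ outside a compact subset of $[0,T)\times\mathbb R$. Given bounded $U(t,x)$ and $U_0(x)$ with nonnegative depths, put
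$$
\mathcal L(\Psi)=\int_0^T\!\!\int\big(\eta_{\Psi_t}+Q_{\Psi_x}-\beta'\eta_{\Psi_\xi}\big)(U)\,dx\,dt+\int\eta_{\Psi(0,x,\cdot)}(U_0)\,dx .
$$
We call $U$ an *entropy solution* with data $U_0$ if $\mathcal L(\phi\psi)\ge0$ for all $0\le\phi\in C_c^1([0,T)\times\mathbb R)$ and all smooth convex $\psi(\xi)$. The choices $\psi=\pm1,\pm\xi$ give (1.1). This is the class of solutions produced by vanishing viscosity and compensated compactness [17, 20]. Our results apply to every such solution, and no existence theorem is used.

The *energy dissipation* is the nonnegative Radon measure $D$ on $[0,T)\times\mathbb R$ defined by $\int\phi\,dD=\mathcal L(\phi\,\xi^2/2)$.

**Lemma 2.1.** *Let $U$ be an entropy solution.*

(i) *If $\psi''$ is bounded, then $\mathcal L(\phi\psi)=\int\phi\,d\mu_\psi$ for a measure $\mu_\psi$ with $|\mu_\psi|\le\|\psi''\|_\infty D$.*

(ii) *If $\Psi$ is a test function, $\phi\in C^1_c([0,T)\times\mathbb R)$ and $\Psi_{\xi\xi}\ge\phi$, then $\mathcal L(\Psi)\ge\int\phi\,dD$.*

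*Proof.* For (i), apply the definition to $\|\psi''\|_\infty\,\xi^2/2\pm\psi$.

For (ii), after subtracting $\phi\,\xi^2/2$ we may assume $\phi=0$. Extend $\Psi$ evenly in $t$ and convolve it in $(t,x)$ with a nonnegative mollifier $k$ of small support. The result, $\int k(\cdot-p)\Psi(p,\xi)\,dp$, is an integral of products allowed in the definition, so $\mathcal L$ is nonnegative on it. The mollified functions converge to $\Psi$ locally uniformly and in $W^{1,1}_{\rm loc}$. Since $U$ is bounded, we can pass to the limit. ∎

## 3. Cell problem and effective system

Write $W=(B,q)$ and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For smooth solutions with $h>0$, system (1.1) reads $U_t+JW_x=0$, where
$$
\tfrac12u^2+h+\beta=B,\qquad hu=q . \tag{3.1}
$$
Insert formally the ansatz $U=U(t,x,x/\epsilon)$. The terms of order $\epsilon^{-1}$ say that $W$ does not depend on the fast variable. The cell problem is therefore (3.1), to be solved for $U$ with $W$ given. Define
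$$
\mathcal O=\Big\{B>b^*+\tfrac32|q|^{2/3}\Big\},\qquad\mathcal O_{1/2}=\Big\{B>b^*+\tfrac98(2|q|)^{2/3}\Big\}\subset\mathcal O .
$$

**Proposition 3.1.** *For $W\in\mathcal O$ and $\beta\in[0,b^*]$, problem (3.1) has a unique solution $\mathcal U(W,\beta)=(h,u)$ with $u^2<h$. It depends smoothly on $(W,\beta)$, and:*

(i) *$\partial_W\mathcal U$ is the inverse of the positive definite matrix $H=\begin{pmatrix}1&u\\u&h\end{pmatrix}$;*

(ii) *the interval $[z,w]$ shrinks as $\beta$ increases;*

(iii) *the Froude number is largest at $\beta=b^*$, and its value ${\rm Fr}^*(W)$ there is less than $1/2$ if and only if $W\in\mathcal O_{1/2}$.*

*Proof.* We have to solve $h+q^2/(2h^2)=B-\beta$ with $h>|q|^{2/3}$. On this half-line the left side has positive derivative and increases from $\frac32|q|^{2/3}$ to $+\infty$. This gives existence, uniqueness and smoothness.

Differentiating (3.1) gives (i), and also $h_\beta=-h/(h-u^2)$ and $u_\beta=u/(h-u^2)$. Thus
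$$
w_\beta=-\frac1{\sqrt h+u}<0,\qquad z_\beta=\frac1{\sqrt h-u}>0,
$$
which is (ii). The Froude number $|q|h^{-3/2}$ is nondecreasing in $\beta$. It is less than $1/2$ exactly when $h>(2|q|)^{2/3}$, that is, when $B-\beta>\frac98(2|q|)^{2/3}$. ∎

Set $\overline{\mathcal U}(W)=(\bar h,\bar u)=\langle\mathcal U(W,\cdot)\rangle$. Averaging the terms of order $\epsilon^0$ gives the effective system (1.4), namely
$$
\partial_t\overline{\mathcal U}(W)+JW_x=0 . \tag{3.2}
$$
By (i) it is symmetric hyperbolic on $\mathcal O$, so it has smooth solutions locally in time.

The effective discharge is not the product of the mean depth and the mean velocity. Indeed $\bar h\bar u=q\langle h\rangle\langle1/h\rangle$, and $\langle h\rangle\langle1/h\rangle>1$ unless the measure in (2.1) is a Dirac mass.

## 4. Entropies generated by the Hilbert transform

Let $\mathcal H\varphi(\xi)={\rm p.v.}\int\frac{\varphi(y)}{\xi-y}\,dy$. This operator is antisymmetric on $L^2$ and commutes with differentiation. If $\operatorname{supp}\varphi\subset[-M,M]$, then $\|\mathcal H\varphi\|_\infty\le C_M\|\varphi\|_{C^1}$. The function
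$$
S(\xi)=\operatorname{sgn}(\xi-u)\sqrt{\big((\xi-u)^2-4h\big)_+}
$$
is locally absolutely continuous and vanishes on $[z,w]$.

**Lemma 4.1.** *For $\varphi\in C_c^\infty(\mathbb R)$,*
$$
2\eta_{\mathcal H\varphi}=\int\varphi\,(u-\xi+S)\,d\xi,\qquad 2Q_{\mathcal H\varphi}=\int\varphi\Big(\frac{u^2}2+h-\frac{\xi^2}2+\frac{\xi+u}2S\Big)d\xi. \tag{4.1}
$$

*Proof.* The classical Hilbert transform of the semicircle law is $\mathcal H\chi=\frac12(\xi-u-S)$. Since $\mathcal H(\xi\chi)=\xi\mathcal H\chi-h$, we also have $\mathcal H\big(\frac{\xi+u}2\chi\big)=\frac{\xi+u}2\mathcal H\chi-\frac h2$. The antisymmetry of $\mathcal H$ gives (4.1). ∎

Thus, if $\int\varphi=1$, then on the states that cover $\operatorname{supp}\varphi$ the weak entropy $2\eta_{\mathcal H\varphi}$ equals the velocity, up to a constant. The remaining states are detected by the pairs
$$
n_\varphi=\int\varphi\,d\xi-2\eta_{\mathcal H\varphi'},\qquad j_\varphi=\int\xi\varphi\,d\xi-2Q_{\mathcal H\varphi'} . \tag{4.2}
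$$

**Lemma 4.2.** *Let $\varphi,\varphi_1,\varphi_2$ be smooth and supported in $[-M,M]$.*

(i) *If $U$ covers $\operatorname{supp}\varphi$, then $n_\varphi(U)=j_\varphi(U)=0$. For every state,*
$$
|n_\varphi(U)|+|j_\varphi(U)|\le C_M\|\varphi\|_\infty(1+h)^{3/4}.
$$

(ii) *Suppose that $\varphi_1,\varphi_2\ge0$ have integral $1$, and that $\operatorname{supp}\varphi_2$ lies to the right of $\operatorname{supp}\varphi_1$, at distance at least $d>0$. Then $n_{\varphi_1}j_{\varphi_2}-n_{\varphi_2}j_{\varphi_1}\ge0$ for every state. This quantity is at least $d/2$ if neither support meets $[z,w]$.*

*Proof.* Outside $[z,w]$ we have
$$
S_\xi=\frac{|\xi-u|}{\sqrt{(\xi-u)^2-4h}}\ge1,\qquad\partial_\xi\Big(\frac{\xi+u}2S\Big)=vS_\xi,\qquad v(\xi):=\xi-\frac{2h}{\xi-u}.
$$
Integrating by parts in (4.1), we get
$$
n_\varphi=\int_{\mathbb R\setminus[z,w]}\varphi\,S_\xi\,d\xi,\qquad j_\varphi=\int_{\mathbb R\setminus[z,w]}\varphi\,v\,S_\xi\,d\xi .
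$$
If $\varrho=\operatorname{dist}(\xi,[z,w])>0$, then
$$
S_\xi^2=1+\frac{4h}{\varrho(\varrho+4\sqrt h)}\le1+\frac{\sqrt h}\varrho,\qquad|v-\xi|\le\sqrt h .
$$
The integral of $\varrho^{-1/2}$ over $[-M,M]\setminus[z,w]$ is at most $4\sqrt{2M}$, and (i) follows.

For (ii), consider the function
$$
v(\xi)-\frac\xi2=\frac u2+\frac{\xi-u}2-\frac{2h}{\xi-u}.
$$
It increases on $(-\infty,z)$ and on $(w,\infty)$, and tends to $u/2$ at both $z$ and $w$. Hence $v(\xi_2)-v(\xi_1)\ge\frac12(\xi_2-\xi_1)$ whenever $\xi_1<\xi_2$ lie outside $[z,w]$. It remains to observe that
$$
n_{\varphi_1}j_{\varphi_2}-n_{\varphi_2}j_{\varphi_1}=\iint_{(\mathbb R\setminus[z,w])^2}(\varphi_1S_\xi)(\xi_1)\,(\varphi_2S_\xi)(\xi_2)\,\big(v(\xi_2)-v(\xi_1)\big)\,d\xi_1d\xi_2 .\qquad∎
$$

The next lemma provides the profile that will make the extension of (1.3) convex.

**Lemma 4.3.** *For every $\Lambda>8$ there is $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$ and $(\mathcal H\varphi)''\le\Lambda$ on $\mathbb R$.*

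*Proof.* On $\Omega=\mathbb C\setminus[-1,1]$ let $\tau(\zeta)=\zeta-\sqrt{\zeta^2-1}$, with the branch for which $|\tau|<1$ and $\tau\sim1/(2\zeta)$ at infinity. For $0<r<1$ set
$$
G=\frac{16\tau^3}{1+r\tau^3}=\frac{16}r\Big(1-\frac1{1+r\tau^3}\Big).
$$
Since $\operatorname{Re}\frac1{1+r\tau^3}\ge\frac1{1+r}$, we have $\operatorname{Re}G\le\frac{16}{1+r}$.

At infinity $G=2\zeta^{-3}+O(\zeta^{-4})$. So there is a single-valued holomorphic function $\Phi$ on $\Omega$ with $\Phi''=G$ and $\Phi=\zeta^{-1}+O(\zeta^{-2})$. It satisfies $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. As $G$ is bounded, $\Phi$ extends continuously to both sides of the slit. By Cauchy's formula,
$$
\Phi(\zeta)=\int_{-1}^1\frac{\varphi_0(y)}{\zeta-y}\,dy,
$$
with $\varphi_0$ real and bounded, and $\int\varphi_0=1$.

Extend $\varphi_0$ by zero, let $k\ge0$ be a mollifier supported in $(-\sigma,\sigma)$, and set $\varphi_1=\varphi_0*k$. Then
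$$
(\mathcal H\varphi_1)''(\xi)=\lim_{s\downarrow0}\int\operatorname{Re}G(\xi-y+is)\,k(y)\,dy\le\frac{16}{1+r}.
$$
The function $\varphi(\xi)=(1+\sigma)\varphi_1((1+\sigma)\xi)$ belongs to $C_c^\infty(-1,1)$, has integral $1$, and satisfies $(\mathcal H\varphi)''\le16(1+\sigma)^3/(1+r)$. Take $r$ close to $1$ and $\sigma$ small. ∎

## 5. A De Giorgi estimate

We first recall the interaction estimate of [4], with its proof.

**Lemma 5.1.** *For $i=1,2$, let $\rho_i\ge0$ and $\sigma_i$ be bounded functions on $\Pi=(-\infty,t_0)\times\mathbb R$ that vanish outside a bounded set. Suppose that $\partial_t\rho_i+\partial_x\sigma_i=\nu_i$ in $\Pi$, where $\nu_i$ is a measure of finite total variation $\|\nu_i\|$. Then*
$$
\iint_\Pi(\rho_1\sigma_2-\rho_2\sigma_1)\le3\|\nu_1\|\,\|\nu_2\| .
$$

*Proof.* After convolution with a nonnegative mollifier supported in $\{t>0\}$, we may assume that all functions are smooth. Then $\int\rho_i(t,x)\,dx\le\|\nu_i\|$. The function $\mathcal I(t)=\iint_{x<y}\rho_1(t,x)\rho_2(t,y)\,dx\,dy$ vanishes for very negative $t$, is at most $\|\nu_1\|\|\nu_2\|$, and satisfies
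$$
\mathcal I'=\int(\rho_1\sigma_2-\rho_2\sigma_1)\,dx+\iint_{x<y}\big(\nu_1(x)\rho_2(y)+\rho_1(x)\nu_2(y)\big)\,dx\,dy .
$$
Integrating in $t$ gives the claim. ∎

For a closed interval $I$, let $I^d$ be its closed $d$-neighbourhood. For an entropy solution $U$, set
$$
N(I)=\{(t,x)\in(0,T)\times\mathbb R:\ U(t,x)\text{ does not cover }I\}.
$$
For $p=(t_0,x_0)$ with $0<t_0\le T$, let $P_r=P_r(p)=(t_0-r,t_0)\times(x_0-r,x_0+r)$. This box may extend below $t=0$.

**Proposition 5.2.** *For all $M,d>0$ there is $\delta_0>0$ with the following property. Let $U$ be an entropy solution, $I^d\subset[-M,M]$ and $0<r\le\epsilon$. If*
$$
\iint_{N(I^d)\cap P_{2r}}(1+h)^2\le\delta_0r^2, \tag{5.1}
$$
*then*
$$
\iint_{N(I)\cap P_r}(1+h)^{3/4}\le r\,\mathcal M,\qquad \mathcal M:=D(P_{2r})+\int_{N^0}(1+h_0)\,dx . \tag{5.2}
$$
*Here $N^0$ is the set of $x$ such that $(0,x)\in P_{2r}$ and $U_0(x)$ does not cover $I^d$.*

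*Proof.* Dividing $t$ and $x$ by $r$, we may assume $r=1$ and $|\beta'|\le1$. Constants below depend only on $M$ and $d$, and we take $\delta_0\le1$. For $k\ge0$ put
$$
I_k=I^{d2^{-k}},\qquad P^k=P_{1+2^{-k}},\qquad N_k=N(I_k)\cap P^k,\qquad y_k=\iint_{N_k}(1+h)^{3/4}.
$$

The right component of $I_k\setminus I_{k+1}$ has length $d2^{-k-1}$. Choose $\varphi_1,\varphi_2\ge0$ with integral $1$, supported inside its first and last third respectively, with $\|\varphi_i\|_{C^4}\le C^{k+1}$. Choose a smooth cutoff $0\le\phi\le1$ that equals $1$ on $P^{k+1}$, vanishes on $\{t<t_0\}\setminus P^k$, and satisfies $|\nabla\phi|\le C2^k$. Set
$$
\rho_i=\phi\,n_{\varphi_i}(U)\mathbf 1_{t>0}\ge0,\qquad\sigma_i=\phi\,j_{\varphi_i}(U)\mathbf 1_{t>0}.
$$
Note that $n_{\varphi'}=-2\eta_{\mathcal H\varphi''}$. By (4.2) and Lemma 2.1(i), in $\{t<t_0\}$ we have
$$
\nu_i:=\partial_t\rho_i+\partial_x\sigma_i=\big(\phi_tn_{\varphi_i}+\phi_xj_{\varphi_i}-\phi\beta'n_{\varphi_i'}\big)(U)\mathbf 1_{t>0}+2\phi\,\mu_{\mathcal H\varphi_i'}+\phi\,n_{\varphi_i}(U_0)\,\delta_{t=0}.
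$$
By Lemma 4.2(i), the first term vanishes outside $N_k$ and is bounded by $C^{k+1}(1+h)^{3/4}$. The other two terms have total variation at most $C^{k+1}\mathcal M$. Hence $\|\nu_i\|\le C^{k+1}(y_k+\mathcal M)$.

By Lemma 4.2(ii), $\rho_1\sigma_2-\rho_2\sigma_1$ is nonnegative. It is at least $d2^{-k}/12$ at the points of $N_{k+1}$ where $w<\max I_{k+1}$. Lemma 5.1 bounds the measure of this set. At the other points of $N_{k+1}$ we have $z>\min I_{k+1}$, and we argue in the same way with the left component of $I_k\setminus I_{k+1}$. Therefore
$$
|N_{k+1}|\le C^{k+1}(y_k+\mathcal M)^2 .
$$
Hölder's inequality and (5.1) now give, for some $C_*>1$,
$$
y_{k+1}\le\Big(\iint_{N_{k+1}}(1+h)^2\Big)^{3/8}|N_{k+1}|^{5/8}\le C_*^{k+1}\max(y_k,\mathcal M)^{5/4}.
$$

Let $y$ be the left side of (5.2), and suppose that $y>\mathcal M$. Then $y_k\ge y>\mathcal M$ for all $k$, so $y_{k+1}\le C_*^{k+1}y_k^{5/4}$. Take $\delta_0=C_*^{-20}$. Since $y_0\le\delta_0$, induction gives $y_k\le\delta_0C_*^{-4k}$. Thus $y=0$, a contradiction. ∎

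## 6. Stability in the class of entropy solutions

Let $K\subset\mathcal O_{1/2}$ be compact, and let $W=(B,q):[0,T]\times\mathbb R\to K$ be Lipschitz, with constant $L\le1/\epsilon$. Define the reference flow and its residual by
$$
\hat U=\mathcal U(W,\beta),\qquad R=\hat U_t+JW_x .
$$
For an entropy solution $U$ with data $U_0$, set
$$
\mathcal E(t)=\int e(U|\hat U)(t,x)\,dx,\qquad\mathcal E_0=\int e\big(U_0|\hat U(0,\cdot)\big)\,dx .
$$
The following theorem is proved in Section 6.2.

**Theorem 6.1.** *There are constants $\delta,C>0$, depending only on $K$ and $b^*$, such that if*
$$
\Delta:=\exp(CLT)\Big(\mathcal E_0^{1/2}+\int_0^T\|R(t)\|_{L^2(\mathbb R)}\,dt\Big)\le\delta\sqrt\epsilon,
$$
*then $\mathcal E(t)\le C\Delta^2$ for a.e. $t\in(0,T)$.*

For a steady flow $W$ is constant. Then $L=0$, $R=0$, and $T$ is arbitrary.

**Corollary 6.2.** *Let $\beta:\mathbb R\to[0,b^*]$ be Lipschitz, and let $\hat U$ be the subcritical steady flow with parameters $(B,q)\in\mathcal O_{1/2}$. There are $\delta,C>0$, depending only on $B,q,b^*$, with the following property. If $U$ is an entropy solution on $(0,T)\times\mathbb R$ for every $T$, and $\|\beta'\|_\infty\,\mathcal E_0\le\delta^2$, then*
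$$
\mathcal E(t)\le C\mathcal E_0\qquad\text{for a.e. }t>0 .
$$

### 6.1. A priori estimates

In the rest of Section 6, constants depend only on $K$ and $b^*$ unless stated otherwise, and $e=e(U|\hat U)$. We assume that $\mathcal E_0$ and $\int_0^T\|R\|_{L^2}\,dt$ are finite.

Fix $\Lambda>8$ such that $c_0:=1-\frac\Lambda4\max_K{\rm Fr}^*>0$. Let $\varphi$ be given by Lemma 4.3, with support in $[-s_0,s_0]$, $0<s_0<1$. Write $(h^*,u^*)=\mathcal U(W,b^*)$ and $a=2\sqrt{h^*}$. With $q_\pm=\max(\pm q,0)$, define
$$
f(t,x,\xi)=\frac{q_+}a\varphi\Big(\frac{\xi-u^*}a\Big)-\frac{q_-}a\varphi\Big(\frac{u^*-\xi}a\Big),\qquad\Psi=\frac{\xi^2}2+\beta-B-2\mathcal Hf .
$$
Then $\int f\,d\xi=q$. Since $\mathcal H$ anticommutes with reflection, we have $(\mathcal Hf)_{\xi\xi}\le\Lambda|q|/a^3=\Lambda\,{\rm Fr}^*/8$ for either sign of $q$. Hence
$$
c_0\le\Psi_{\xi\xi}\le C,\qquad|\mathcal Hf_t|+|\mathcal Hf_x|\le CL . \tag{6.1}
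$$

The functions $f,f_t,f_x$ vanish for $\xi$ outside
$$
I(t,x)=[u^*-s_0a,\ u^*+s_0a].
$$
Let $d=\frac14(1-s_0)\min_Ka$. By Proposition 3.1(ii), $\hat U(t,x)$ covers $I(t,x)^{4d}$.

The state $\hat U$ ranges in a compact subset of $\{h>0\}$. So $h^2+hu^2\le C(1+e)$, and $U$ is close to $\hat U$ when $e$ is small. It follows that
$$
1+h^2+hu^2\le Ce\qquad\text{whenever }U\text{ does not cover }I(t,x)^{3d}. \tag{6.2}
$$
Let $N$ be the set of $(t,x)$ at which $U(t,x)$ does not cover $I(t,x)$. Then (6.2) holds on $N$. Outside $N$ the depth is bounded below, so
$$
|U-\hat U|^2\le Ce\qquad\text{outside }N. \tag{6.3}
$$
Finally, put $\tilde\eta=\eta_\Psi(U)-\eta_\Psi(\hat U)$ and $\tilde Q=Q_\Psi(U)-Q_\Psi(\hat U)$.

**Lemma 6.3.** *The gradients of $\eta_\Psi$ and $Q_\Psi$ with respect to $U$ vanish at $\hat U$, and*
$$
c_0e\le\tilde\eta\le Ce,\qquad|\tilde Q|\le C'e,
$$
*where $C'$ may also depend on $\|U\|_\infty$.*

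*Proof.* By (4.1), on the states that cover $I(t,x)$ the entropy $\eta_\Psi$ equals (1.3) plus a function of $(t,x)$. These states form a neighbourhood of $\hat U$, and the gradient of (1.3) vanishes at $\hat U$ by (3.1). By (2.2) the gradient of $Q_\Psi$ vanishes there too.

Thus $\tilde\eta$ is the difference between $\eta_\Psi$ and its tangent plane at $\hat U$ in the variables $(h,hu)$. The same difference for $\eta_{\xi^2/2}$ is $e$. By (2.3) and (6.1), both $\eta_\Psi-c_0\eta_{\xi^2/2}$ and $C\eta_{\xi^2/2}-\eta_\Psi$ are convex in these variables. This gives the bounds on $\tilde\eta$ for $h>0$, and they extend to $h=0$ by continuity.

On the states that cover $I(t,x)$, the flux $Q_\Psi$ is a polynomial in $U$ with bounded coefficients. So outside $N$ the bound on $\tilde Q$ follows from Taylor's formula and (6.3). On $N$ it follows from (6.2), because $\tilde Q$ is bounded. ∎

**Lemma 6.4.** *There is $C_1\ge1$ such that the function*
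$$
\mathcal G(t)=C_1\Big(\mathcal E_0+\int_0^t\big(L\mathcal E+\|R\|_{L^2}\mathcal E^{1/2}\big)ds+\frac1\epsilon\iint_{N\cap\{s<t\}}(1+h)^{3/4}\,dx\,ds\Big)
$$
*is finite and continuous on $[0,T]$, and*
$$
\mathcal E(t)+D\big([0,t)\times\mathbb R\big)\le\mathcal G(t)\qquad\text{for a.e. }t. \tag{6.4}
$$

*Proof.* Let $\Sigma=\eta_{\Psi_t}+Q_{\Psi_x}-\beta'\eta_{\Psi_\xi}$. The two terms $\pm\beta'hu$ cancel, and $2\eta_{\mathcal Hf_\xi}=q-n_f$ by (4.2). Hence
$$
\Sigma(U)=-B_th-B_xhu-2\eta_{\mathcal Hf_t}(U)-2Q_{\mathcal Hf_x}(U)+\beta'\big(q-n_f(U)\big). \tag{6.5}
$$
By Lemma 6.3, $\eta_{\Psi_\xi}(\hat U)=\partial_u\eta_\Psi(\hat U)=0$, and the chain rule gives
$$
\partial_t[\eta_\Psi(\hat U)]+\partial_x[Q_\Psi(\hat U)]=\Sigma(\hat U)\qquad\text{a.e.}
$$
Let $0\le\phi\in C_c^1([0,T)\times\mathbb R)$. Apply Lemma 2.1(ii) to $\phi\Psi$ and subtract the last identity, tested with $\phi$. We obtain
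$$
c_0\int\phi\,dD\le\iint\Big(\tilde\eta\phi_t+\tilde Q\phi_x+\phi\big(\Sigma(U)-\Sigma(\hat U)\big)\Big)+\int(\tilde\eta\phi)|_{t=0}\,dx, \tag{6.6}
$$
where $\tilde\eta|_{t=0}$ is computed with $U_0$.

Outside $N$, both $U$ and $\hat U$ cover $I(t,x)$. By (4.1) and (6.5),
$$
\Sigma(U)-\Sigma(\hat U)=-W_t\cdot(U-\hat U)-W_x\cdot\big(F(U)-F(\hat U)\big).
$$
Let $H$ be the matrix of Proposition 3.1 at $\hat U$. Then $W_t=H\hat U_t$ and $DF(\hat U)=JH$. Since $F$ is quadratic, the right side equals
$$
-HR\cdot(U-\hat U)+O(L|U-\hat U|^2).
$$

On $N$, we use (6.1), (6.5), Lemma 4.2(i) and $n_f(\hat U)=0$ to get
$$
|\Sigma(U)-\Sigma(\hat U)|\le CL\big(1+h|u|+h^{3/2}\big)+C\epsilon^{-1}(1+h)^{3/4}.
$$
By (6.2) and (6.3), in both cases
$$
\Sigma(U)-\Sigma(\hat U)\le C\Big(Le+|R|\,e^{1/2}+\epsilon^{-1}(1+h)^{3/4}\mathbf 1_N\Big). \tag{6.7}
$$

In (6.6), let $\phi$ approximate $\mathbf 1_{[0,t)}\exp(-\gamma|x|)$ with $0<\gamma\le1$. This is allowed for a.e. $t$, because $\tilde\eta$, $\tilde Q$ and $\Sigma$ are bounded. Since $(1+h)^{3/4}\mathbf 1_N\le Ce$, Lemma 6.3 and Gronwall's lemma bound $\int e\exp(-\gamma|x|)\,dx$ uniformly in $\gamma$ and $t$, by a constant that may depend on $U$, $W$, $T$ and $\epsilon$. Hence $\mathcal E\in L^\infty(0,T)$, and $\mathcal G$ is finite and continuous.

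Now let $\gamma\to0$. The flux term is at most $\gamma C'\int_0^T\mathcal E$, so it disappears, and (6.4) follows from (6.6) and (6.7). ∎

### 6.2. Proof of Theorem 6.1

Fix $M$ such that all the intervals $I(t,x)^{4d}$ lie in $[-M,M]$, and let $\delta_0$ be given by Proposition 5.2. We claim that there is $\delta_1>0$ such that
$$
\mathcal G(t)\le\delta_1\epsilon\quad\Longrightarrow\quad\frac{C_1}\epsilon\iint_{N\cap\{s<t\}}(1+h)^{3/4}\le\frac12\mathcal G(t). \tag{6.8}
$$
Since $\mathcal G$ is nondecreasing, (6.4) gives, for every $t$, that $\mathcal E(s)\le\mathcal G(t)$ for a.e. $s<t$ and that $D([0,t)\times\mathbb R)\le\mathcal G(t)$.

Let $r=\kappa\epsilon$, with $\kappa\in(0,1]$ to be chosen. Consider the points $p=(t-ir,jr)$ with integers $0\le i<t/r$ and $j\in\mathbb Z$. The boxes $P_r(p)$ cover $(0,t)\times\mathbb R$ up to a null set. The boxes $P_{2r}(p)$ lie in $\{s<t\}$, and each point belongs to at most $8$ of them.

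In $P_{2r}(p)$, the endpoints of $I(s,x)$ differ from those of $I(p)$ by at most $CLr\le C\kappa$. This is at most $d$ if $\kappa$ is small. Setting $I_p=I(p)^d$, we then have
$$
I(s,x)\subset I_p,\qquad (I_p)^d\subset I(s,x)^{3d}\qquad\text{for }(s,x)\in P_{2r}(p),\ s\ge0 .
$$
By the second inclusion and (6.2),
$$
\iint_{N((I_p)^d)\cap P_{2r}(p)}(1+h)^2\le Cr\,\mathcal G(t)\le C\frac{\delta_1}\kappa r^2 .
$$
If $C\delta_1\le\delta_0\kappa$, Proposition 5.2 applies to every $I_p$. We sum (5.2) over $p$, using the first inclusion on the left side and (6.2) for the initial terms. This gives
$$
\iint_{N\cap\{s<t\}}(1+h)^{3/4}\le8r\Big(D\big([0,t)\times\mathbb R\big)+C\mathcal E_0\Big)\le C\kappa\epsilon\,\mathcal G(t).
$$
Choosing first $\kappa$ and then $\delta_1$ small proves (6.8).

As long as $\mathcal G(t)\le\delta_1\epsilon$, we therefore have
$$
\mathcal G(t)\le2C_1\Big(\mathcal E_0+\int_0^t\big(L\mathcal G+\|R\|_{L^2}\mathcal G^{1/2}\big)ds\Big).
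$$
By Gronwall's lemma,
$$
\mathcal G(t)^{1/2}\le\exp(C_1Lt)\Big((2C_1\mathcal E_0)^{1/2}+C_1\int_0^t\|R\|_{L^2}\,ds\Big).
$$
Take $C=2C_1^2$ in the statement, so that $\mathcal G(t)\le C\Delta^2$, and choose $\delta$ with $C\delta^2<\delta_1$. Then $\mathcal G(0)<\delta_1\epsilon$, and by continuity $\mathcal G$ never reaches $\delta_1\epsilon$. Hence $\mathcal G\le C\Delta^2$ on $[0,T]$, and (6.4) concludes the proof. ∎

## 7. Convergence for periodic and random bottoms

Now $\beta(x)=b(x/\epsilon)$, with $b$ as in Section 2. Let $\bar W=(\bar B,\bar q):[0,T]\times\mathbb R\to\mathcal O_{1/2}$ be a smooth solution of (3.2) such that $\bar W_x=0$ for $|x|\ge X$. Its amplitude and $T$ need not be small. Given an entropy solution $U^\epsilon$ with data $U^\epsilon_0$, set
$$
\bar U^\epsilon=\mathcal U\big(\bar W,b(x/\epsilon)\big),\qquad\mathcal E^\epsilon(t)=\int e(U^\epsilon|\bar U^\epsilon)\,dx,\qquad\mathcal E_0^\epsilon=\int e\big(U^\epsilon_0|\bar U^\epsilon(0,\cdot)\big)\,dx .
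$$

**Theorem 7.1.** *There is $c>0$, independent of $\epsilon$, such that the following holds.*

(i) *Let $b$ be periodic. There is $C$ such that, for small $\epsilon$, every entropy solution with $\mathcal E_0^\epsilon\le c\epsilon$ satisfies*
$$
\operatorname*{ess\,sup}_{0<t<T}\mathcal E^\epsilon(t)\le C(\mathcal E_0^\epsilon+\epsilon^2).
$$

(ii) *Let $b$ satisfy (2.1). For every $\alpha>0$ there are $C_\alpha,\epsilon_\alpha>0$ such that, for each $\epsilon<\epsilon_\alpha$, with probability at least $1-\alpha$, every entropy solution with $\mathcal E^\epsilon_0\le c\epsilon$ satisfies*
$$
\operatorname*{ess\,sup}_{0<t<T}\mathcal E^\epsilon(t)\le C_\alpha\epsilon .
$$

The data $U_0^\epsilon=\bar U^\epsilon(0,\cdot)$ are admissible, and so are discontinuous perturbations of them with small dry regions. Since $|h^\epsilon u^\epsilon-\bar q|\le C(e^{1/2}+e)$ with $e=e(U^\epsilon|\bar U^\epsilon)$, the discharge converges to $\bar q$ in $L^\infty(0,T;L^1_{\rm loc})$. By Lemma 7.2 below, $h^\epsilon$ converges to $\bar h(\bar W)$ in the sense of distributions. In case (ii) both limits hold in probability.

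### 7.1. Correctors

**Lemma 7.2.** *Let $G(t,x,\beta)$ be smooth, with $\langle G(t,x,\cdot)\rangle=0$. For $x_1<x_2$ in a fixed bounded interval, set $\Gamma(t)=\int_{x_1}^{x_2}G(t,x,b(x/\epsilon))\,dx$. Then*
$$
\mathbb E\sup_{t\le T}|\Gamma(t)|^2\le C\epsilon(x_2-x_1).
$$
*If $b$ is periodic, then also $|\Gamma|\le C\epsilon$.*

*Proof.* Write
$$
\Gamma(t)=\int_{x_1}^{x_2}G\big(t,x_1,b(x/\epsilon)\big)dx+\int_{x_1}^{x_2}\!\int_{x'}^{x_2}G_x\big(t,x',b(x/\epsilon)\big)\,dx\,dx' .
$$
In the periodic case each integral in $x$ is $O(\epsilon)$. In general, by (2.1), its second moment is at most $C\epsilon(x_2-x_1)$. The same argument applies to $\Gamma'$, and the embedding $H^1(0,T)\subset L^\infty(0,T)$ gives the claim. ∎

Let $A=\partial_W\mathcal U(\bar W,\beta)$ and $\bar A=\partial_W\overline{\mathcal U}(\bar W)$. The first corrector is
$$
\omega(t,x)=-J\int_{-X}^x(A-\bar A)\bar W_t\,dx' .
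$$
It is constant in $x$ on each of the half-lines $x\le-X$ and $x\ge X$. Since $J^2$ is the identity, (3.2) gives
$$
\partial_t\bar U^\epsilon+J(\bar W+\omega)_x=0. \tag{7.1}
$$

Fix a compact neighbourhood $K\subset\mathcal O_{1/2}$ of the range of $\bar W$. We write $\|\cdot\|$ for the norm of $L^\infty(0,T;L^2(\mathbb R))$. We write $O_P(a_\epsilon)$ for a random variable whose quotient by $a_\epsilon$ is bounded in probability as $\epsilon\to0$.

**Lemma 7.3.** *There are a constant $L$, independent of $\epsilon$, and Lipschitz functions $V=V^\epsilon$ such that $W=\bar W+V$ and $R=\partial_t\mathcal U(W,\beta)+JW_x$ satisfy the following.*

(i) *If $b$ is periodic and $\epsilon$ is small, then $W$ is $L$-Lipschitz with values in $K$, and $\|V\|+\|R\|\le C\epsilon$.*

(ii) *Under (2.1), $W$ is $L$-Lipschitz with values in $K$ on an event whose probability tends to $1$. On this event,*
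$$
\|V\|=O_P(\epsilon^{1/2}),\qquad\|V(0)\|_{L^2}+\|R\|=O_P(\epsilon^{11/20}).
$$

*Proof.* Let $\vartheta\in C_c^\infty(-X',X')$ be a fixed cutoff, equal to $1$ on a sufficiently large interval containing $[-X-1,X+1]$.

(i) Take $V=\vartheta\omega$. We have $|\omega_x|\le C$, and Lemma 7.2 gives $|\omega|+|\omega_t|\le C\epsilon$. By (7.1),
$$
R=\partial_t\big(\mathcal U(\bar W+V,\beta)-\mathcal U(\bar W,\beta)\big)+J\vartheta'\omega .
$$
This is $O(\epsilon)$ and is supported in $|x|\le X'$.

(ii) The choice made in (i) would give a residual of order $\sqrt\epsilon$, which is borderline in Theorem 6.1. We therefore evolve the slowly varying part of $\omega$ by the linearized effective system.

**Splitting the corrector.** Let $\ell=\epsilon^{1/10}$. Let $\omega_\ell$ be the mollification of $\omega$ in $x$ at scale $\ell$, and set $\omega_1=\omega-\omega_\ell$. The functions $\omega_1$ and $\ell^j\partial_x^j\omega_\ell$, $j\ge1$, are supported in $|x|\le X+1$. They are integrals of the increments $\omega(t,x-y)-\omega(t,x)$, $|y|\le\ell$, against kernels bounded in $L^1$. By Lemma 7.2, for each $i\ge0$ and $j\ge1$,
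$$
\|\partial_t^i\omega_1\|+\ell^j\|\partial_t^i\partial_x^j\omega_\ell\|=O_P(\sqrt{\epsilon\ell}). \tag{7.2}
$$
Since $|\omega_x|+|\omega_{tx}|\le C$, we also have
$$
|\omega_1|+|\partial_t\omega_1|\le C\ell,\qquad|\partial_x\omega_1|\le C. \tag{7.3}
$$

**The slowly varying part.** Let $Y$ solve the linear symmetric hyperbolic system
$$
\partial_t(\bar AY)+JY_x=J\partial_x\omega_\ell,\qquad Y(0)=0 .
$$
Its coefficients are smooth and deterministic. By finite speed of propagation, $Y$ is supported in a fixed bounded set, on which we take $\vartheta=1$. The $H^4$ energy estimate, the equation and (7.2) give
$$
\|Y\|_{C^3}\le C\sum_{i+j\le4}\|\partial_t^i\partial_x^{j+1}\omega_\ell\|=O_P(\epsilon^{1/2}\ell^{-9/2})=O_P(\sqrt\ell). \tag{7.4}
$$
The function $Z=Y-\vartheta\omega_\ell$ solves
$$
\partial_t(\bar AZ)+JZ_x=-\partial_t(\bar A\vartheta\omega_\ell)-J\vartheta'\omega_\ell,\qquad Z(0)=-\vartheta\omega_\ell(0).
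$$
So the $L^2$ energy estimate and Lemma 7.2 give $\|Y\|=O_P(\sqrt\epsilon)$.

**The second corrector.** Set
$$
\Theta=\int_{-X'}^x(A-\bar A)\,dx',\qquad\Xi=\int_{-X'}^x(A-\bar A)Y\,dx'=\Theta Y-\int_{-X'}^x\Theta Y_x\,dx',\qquad\omega_2=-J\vartheta\,\Xi_t .
$$
The first formula for $\Xi$ gives $\|\omega_2\|_{W^{1,\infty}}\le C\|Y\|_{C^2}$. The second, together with Lemma 7.2 and (7.4), gives
$$
\|\omega_2\|+\|\partial_t\omega_2\|+\|\vartheta'\Xi_t\|=O_P(\sqrt{\epsilon\ell}). \tag{7.5}
$$

**Conclusion.** Take $V=Y+\omega_1+\omega_2$. By the estimates above,
$$
\|V\|=O_P(\sqrt\epsilon),\qquad\|V(0)\|_{L^2}=O_P(\sqrt{\epsilon\ell}),\qquad\|V\|_\infty+\|V_t\|_\infty=O_P(\sqrt\ell),
$$
and $\|V_x\|_\infty\le C+O_P(\sqrt\ell)$. So, with probability tending to $1$, $W$ takes values in $K$ and is $L$-Lipschitz for a fixed $L$.

Let $\mathcal N=\mathcal U(W,\beta)-\bar U^\epsilon-AV$. By Taylor's formula, $|\mathcal N_t|\le C|V|(|V|+|V_t|)$. Using (7.1), the equation for $Y$ and the definition of $\omega_2$, we find
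$$
R=\partial_t\big(A(\omega_1+\omega_2)\big)-\vartheta'\Xi_t+\mathcal N_t .
$$
By (7.2) and (7.5), $\|R\|=O_P(\sqrt{\epsilon\ell})=O_P(\epsilon^{11/20})$. ∎

### 7.2. Proof of Theorem 7.1

Let $W$ be given by Lemma 7.3, and let $\hat U=\mathcal U(W,\beta)$, so that $|\hat U-\bar U^\epsilon|\le C|V|$. For states $U_1,U_2$ in a fixed bounded set, (1.2) implies
$$
e(U|U_1)\le C\big(e(U|U_2)+|U_1-U_2|^2\big)\qquad\text{for every state }U . \tag{7.6}
$$
Hence the quantity $\Delta$ in Theorem 6.1 satisfies
$$
\Delta\le C\big((\mathcal E_0^\epsilon)^{1/2}+\|V(0)\|_{L^2}+\|R\|\big),
$$
with $C$ deterministic and independent of $\epsilon$. The last two terms are $O(\epsilon)$ in case (i) and $O_P(\epsilon^{11/20})$ in case (ii).

Choose $c$ so that $C\sqrt c\le\delta/2$. For small $\epsilon$ we then have $L\le1/\epsilon$ and $\Delta\le\delta\sqrt\epsilon$. In case (ii) this holds on an event that depends only on $b$ and whose probability tends to $1$. Theorem 6.1 and (7.6) give
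$$
\mathcal E^\epsilon(t)\le C(\Delta^2+\|V\|^2)\qquad\text{for a.e. }t,
$$
and both statements follow from the bounds on $\|V\|$ in Lemma 7.3. ∎

### 7.3. Final remark on the range of Froude numbers

The restriction to $\mathcal O_{1/2}$ was used only to make $\Psi$ convex, and no other choice of $\Psi$ removes it. Indeed, let $\psi$ be smooth and convex, and suppose that $\eta_\psi$ equals (1.3) plus a constant near a state with $h>0$ and $hu=q$. At that state, set
$$
a_k=\frac1\pi\int_0^\pi\psi''(u+2\sqrt h\cos\theta)\cos k\theta\,d\theta .
$$
Near the state we have
$$
\frac1\pi\int_0^\pi\psi(u+2\sqrt h\cos\theta)\,d\theta=\partial_h\eta_\psi=\tfrac12u^2+h+\beta-B .
$$
Applying $\partial_u^2$ and $\partial_u\partial_h$ gives $a_0=1$ and $a_1=0$. The coefficient of $\dot h\dot u$ in (2.3) is $\sqrt h\,(a_1-a_3)$, while for (1.3) it is $2q/h$. Since $\psi''\ge0$, we conclude that
$$
2|q|h^{-3/2}=|a_3|\le a_0=1 .
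$$
So for Froude numbers above $1/2$, the inequality for (1.3) is not one of the entropy inequalities that define the class of solutions. This does not indicate instability. Whether Corollary 6.2 and Theorem 7.1 hold on all of $\mathcal O$ remains open.

## References

[1] D. Amadori, L. Gosse, G. Guerra, *Global BV entropy solutions and uniqueness for hyperbolic systems of balance laws*, Arch. Ration. Mech. Anal. 162 (2002).

[2] L. Ambrosio, H. Frid, *Multiscale Young measures in almost periodic homogenization and applications*, Arch. Ration. Mech. Anal. 192 (2009).

[3] D. J. Benney, *Some properties of long nonlinear waves*, Stud. Appl. Math. 52 (1973).

[4] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace*, Journées Équations aux dérivées partielles (1987).

[5] W. Craig, D. Lannes, C. Sulem, *Water waves over a rough bottom in the shallow water regime*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012).

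[6] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Ration. Mech. Anal. 70 (1979).

[7] A.-L. Dalibard, *Homogenization of non-linear scalar conservation laws*, Arch. Ration. Mech. Anal. 192 (2009).

[8] R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979).

[9] W. E, D. Serre, *Correctors for the homogenization of conservation laws with oscillatory forcing terms*, Asymptotic Anal. 5 (1992).

[10] H. Egger, J. Giesselmann, *Stability and asymptotic analysis for instationary gas transport via relative energy estimates*, Numer. Math. 153 (2023).

[11] A. Gloria, D. Lee, *Consistency analysis for combined homogenization and shallow water limit of water waves*, arXiv:2605.05869.

[12] W. Golding, *Unconditional regularity and trace results for the isentropic Euler equations with $\gamma=3$*, SIAM J. Math. Anal. 55 (2023).

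[13] F. Golse, B. Perthame, *Optimal regularizing effect for scalar conservation laws*, Rev. Mat. Iberoam. 29 (2013).

[14] A. Hayat, P. Shang, *A quadratic Lyapunov function for Saint-Venant equations with arbitrary friction and space-varying slope*, Automatica 100 (2019).

[15] D. D. Holm, J. E. Marsden, T. Ratiu, A. Weinstein, *Nonlinear stability of fluid and plasma equilibria*, Phys. Rep. 123 (1985).

[16] D. I. Ketcheson, L. Lóczi, G. Russo, *A multiscale model for weakly nonlinear shallow water waves over periodic bathymetry*, arXiv:2311.02603.

[17] P.-L. Lions, B. Perthame, P. E. Souganidis, *Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates*, Comm. Pure Appl. Math. 49 (1996).

[18] P.-L. Lions, B. Perthame, E. Tadmor, *Kinetic formulation of the isentropic gas dynamics and $p$-systems*, Comm. Math. Phys. 163 (1994).

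[19] T.-P. Liu, *Quasilinear hyperbolic systems*, Comm. Math. Phys. 68 (1979).

[20] Y.-G. Lu, Y.-J. Peng, C. Klingenberg, *Existence of global solutions to isentropic gas dynamics equations with a source term*, Sci. China Math. 53 (2010).

[21] M. Ohnawa, M. Suzuki, *Asymptotic stability of transonic steady nozzle flows*, arXiv:2610.33951.

[22] N. Seguin, *Stability of stationary solutions of singular systems of balance laws*, arXiv:1709.04804.

[23] L. Silvestre, *Oscillation properties of scalar conservation laws*, Comm. Pure Appl. Math. 72 (2019).
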